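\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tv}{\tilde v}
\newcommand{\tu}{\tilde u}
\newcommand{\tE}{\tilde E}
\newcommand{\tP}{\tilde P}
\newcommand{\bv}{\bar v}
\newcommand{\bu}{\bar u}
\newcommand{\bE}{\bar E}
\newcommand{\bW}{\bar W}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}

\title[A short proof of composite wave stability]{A short proof of the stability of shock--rarefaction composite waves for the Navier--Stokes--Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}

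\begin{document}

\begin{abstract}
We give a short, self-contained proof of Shim's theorem that a weak rarefaction wave superposed with a weak shock profile is asymptotically stable, up to a shift, for the isothermal Navier--Stokes--Poisson system on the line. A single elliptic estimate replaces the perturbed electric stress by a constant-coefficient Fourier multiplier, with an error that the dissipation absorbs. The method of $a$-contraction with shifts is then needed only for the ordinary fluid entropy, and the derivative estimates reduce to two identities for a linear system with constant coefficients. Neither an effective velocity nor a time derivative of the potential appears.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Navier--Stokes--Poisson system}

Viscous isothermal ions in a background of Boltzmann electrons obey the Navier--Stokes--Poisson (NSP) system. With $t>0$ and the mass coordinate $x\in\R$, it reads
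\begin{subequations}\label{NSP}
\begin{align}
&v_t-u_x=0,\\
&u_t+\Big(\frac Kv\Big)_x=\Big(\frac{\nu u_x}{v}\Big)_x-\frac{\phi_x}{v},\label{NSP2}\\
&-\lambda^2\Big(\frac{\phi_x}{v}\Big)_x=1-ve^\phi.\label{NSP3}
\end{align}
\end{subequations}
The unknowns are the specific volume $v>0$, the velocity $u$ and the potential $\phi$. The temperature $K$, viscosity $\nu$ and Debye length $\lambda$ are fixed positive numbers. We impose
\begin{equation}\label{ic}
(v,u)|_{t=0}=(v_0,u_0),\qquad \lim_{x\to\pm\infty}(v,u,\phi)=(v_\pm,u_\pm,\phi_\pm),\qquad \phi_\pm=-\ln v_\pm .
\end{equation}
Setting $\nu=\lambda=0$ gives the quasi-neutral Euler system
\begin{equation}\label{Euler}
v_t-u_x=0,\qquad u_t+P(v)_x=0,\qquad \phi=-\ln v,
\end{equation}
where $P(v):=c^2/v$ and $c:=\sqrt{K+1}$. Its characteristic speeds are $\mp c/v$.

\subsection{Composite waves}

The $1$-rarefaction and $2$-shock curves of \eqref{Euler} issuing from a left state $(v_l,u_l)$ are
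\begin{align*}
R_1(v_l,u_l)&=\{(v,u): v>v_l,\ u=u_l+c\ln(v/v_l)\},\\
S_2(v_l,u_l)&=\{(v,u): v>v_l,\ u=u_l-c(v-v_l)/\sqrt{vv_l}\,\}.
\end{align*}
We take the right state $(v_+,u_+)$ in
\[
\Gamma_{\delta_0}(v_-,u_-):=\Big\{(v,u):\ 0<v-v_-<\delta_0,\quad -c\,\frac{v-v_-}{\sqrt{vv_-}}<u-u_-<c\ln\frac{v}{v_-}\Big\}.
\]
Since $\ln(v/v_-)-(v_+-v)/\sqrt{vv_+}$ increases with $v\in[v_-,v_+]$, exactly one state $(v_m,u_m)\in R_1(v_-,u_-)$ has $(v_+,u_+)\in S_2(v_m,u_m)$. Put
\[
\phi_m:=-\ln v_m,\quad \sigma:=\frac{c}{\sqrt{v_mv_+}},\quad \delta_R:=v_m-v_-,\quad \delta_S:=v_+-v_m,\quad \delta:=\delta_R+\delta_S<\delta_0.
\]

The \emph{$1$-rarefaction wave} $(v^r,u^r,\phi^r)(x/t)$ is defined by letting $-c/v^r$ be the point of $[-c/v_-,-c/v_m]$ nearest to $x/t$, with $u^r=u_-+c\ln(v^r/v_-)$ and $\phi^r=-\ln v^r$. The \emph{$2$-shock profile} is the traveling wave $(v^S,u^S,\phi^S)(x-\sigma t)$ of \eqref{NSP} that joins $(v_m,u_m,\phi_m)$ to $(v_+,u_+,\phi_+)$, with $v^S$ increasing and with derivatives vanishing at infinity. It is unique up to translation (Lemma~\ref{lem:S}).

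\subsection{Literature review}

For the Navier--Stokes equations, Matsumura and Nishihara proved the stability of viscous shocks under zero-mass perturbations \cite{MN85} and that of rarefaction waves \cite{MN86}. The superposition of the two was treated by Kang, Vasseur and Wang \cite{KVW}, through the $a$-contraction method of Kang and Vasseur \cite{KV}. These two papers use an effective velocity. Versions of the method in the physical variables are found in \cite{KVW2,HKL}.

For \eqref{NSP}, rarefaction waves were studied by Duan and Liu \cite{DL}. Duan, Liu and Zhang \cite{DLZ} constructed the shock profiles and proved their stability under a zero-mass condition. Kang, Kwon and Shim \cite{KKS} removed that condition by adding electric terms to the weighted relative entropy. Shim \cite{Sh} combined their modulated functional with the scheme of \cite{KVW} to obtain the theorem below, and his paper is the closest to this one.

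More recent work concerns the heat-conducting model. Single shocks are treated by Li and Yuan \cite{LY}, using antiderivatives, and by Duan and Li \cite{DLi}, using a modulated functional and time-differentiated Poisson estimates. Bian, Shi and Xie \cite{BSX} apply $a$-contraction to generic Riemann data for that model.

\subsection{Main result}

Fix smooth monotone functions $(\underline v,\underline u,\underline\phi)$ equal to $(v_\pm,u_\pm,\phi_\pm)$ for $\pm x\ge1$. A solution on $[0,T]$ is called \emph{strong} if $\inf v>0$ and
\[
(v-\underline v,u-\underline u)\in C([0,T];H^2),\qquad u-\underline u\in L^2(0,T;H^3),\qquad \phi-\underline\phi\in C([0,T];H^3).
\]
This class is unchanged if $x$ is replaced by $x-\sigma t$.

\begin{theorem}[{\cite[Theorem 1.1]{Sh}}]\label{Main}
For each $v_->0$ and $u_-\in\R$ there are $\delta_0,\varepsilon_0>0$ with the following property. If $(v_+,u_+)\in\Gamma_{\delta_0}(v_-,u_-)$ and
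\begin{equation}\label{data}
\sum_\pm\|(v_0-v_\pm,u_0-u_\pm)\|_{L^2(\R_\pm)}+\|(v_{0x},u_{0x})\|_{H^1(\R)}<\varepsilon_0,
\end{equation}
then \eqref{NSP}--\eqref{ic} has a unique global strong solution. Furthermore, there is $X\in C^1([0,\infty))$ such that, as $t\to\infty$,
\begin{equation}\label{asympt}
\sup_{x\in\R}\Big|(v,u,\phi)(t,x)-(v^r,u^r,\phi^r)\Big(\frac xt\Big)-(v^S,u^S,\phi^S)(x-\sigma t-X(t))+(v_m,u_m,\phi_m)\Big|\to0
\end{equation}
and $\dot X(t)\to0$.
\end{theorem}

\begin{remark}
No relation between $\delta_R$, $\delta_S$ and $\varepsilon_0$ is assumed. The contribution of this paper is the proof; Section~\ref{sec:ideas} says what in it is borrowed and what is new. Apart from textbook analysis, the only result used without proof is the center manifold theorem.
\end{remark}

\noindent\textit{Plan of the paper.} Section~\ref{sec:pre} builds the approximate wave. Section~\ref{sec:ap} reduces the theorem to an a priori estimate. That estimate follows from an elliptic estimate (Section~\ref{sec:ell}), an entropy estimate (Section~\ref{sec:en}) and two linear identities (Section~\ref{sec:high}). Local existence, continuation and the limit $t\to\infty$ are carried out in the Appendices.

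\section{Preliminaries}\label{sec:pre}

\subsection{Normalization and reformulation}

With $\ell=\lambda/\sqrt{v_-}$, the substitution
\[
(t,x,v,u,\phi)=(v_-\ell t',\ \ell x',\ v_-v',\ u',\ \phi'-\ln v_-)
\]
turns $(K,\nu,\lambda,v_-)$ into $(K,\nu/\ell,1,1)$. It changes the smallness conditions only by fixed factors. We therefore assume
\[
\lambda=v_-=1 .
\]
The constants $C,c_0,c_1,\theta>0$, and those implicit in $O(\cdot)$ and $\sim$, depend only on $K$ and $\nu$. The strength $\delta$ is always small.

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\R)$, and add a subscript $k$ for those of $H^k(\R)$. Let $\cA\supset H^2$ be the space with norm $\|f\|_\cA:=\|f\|_{L^\infty}+\|f_x\|_1$. The Leibniz rule and $H^1\subset L^\infty$ give
\begin{equation}\label{prod}
\|fg\|_\cA\le C\|f\|_\cA\|g\|_\cA,\qquad \|fg\|_k\le C\|f\|_\cA\|g\|_k\quad(k=0,1,2).
\end{equation}
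In particular $v\mapsto1/v$ is smooth near $1$ in $\cA$. We use the self-adjoint Fourier multipliers
\[
\Lambda:=(1-\partial_x^2)^{-1},\qquad L:=-\partial_x^2\Lambda,\qquad A:=c^2-L=K+\Lambda .
\]
Their symbols show that $\Lambda:H^1\to H^3$ is an isomorphism, that $\|Lf\|\le\|f_x\|$, and that $K\le A\le K+1$ on every $H^k$.

We replace $\phi$ by $E:=\phi_x/v$. Equation \eqref{NSP3} says that
\begin{equation}\label{phi}
\phi=\ln(1+E_x)-\ln v .
\end{equation}
It follows that $(e^\phi)_x=(1+E_x)E$, so that $E=\big((1+E_x)/v-E^2/2\big)_x$. Insert this in \eqref{NSP2}, and differentiate \eqref{phi}. Then $W=(v,u,E)$ solves
\begin{equation}\label{sys}
v_t=u_x,\qquad u_t+P(v)_x=\Sigma[W]_x,\qquad \Pi[W]=0,
\end{equation}
where
\[
\Sigma[W]:=\frac{\nu u_x-E_x}{v}+\frac{E^2}{2},\qquad \Pi[W]:=E_{xx}-(1+E_x)\Big(vE+\frac{v_x}{v}\Big).
\]
Conversely, a solution of \eqref{sys} with $1+E_x>0$ gives one of \eqref{NSP} through \eqref{phi}. Separating the linear part of $\Pi$, we have for any $W$
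\begin{equation}\label{Eid}
E=-\Lambda\big(v_x+B[W]+\Pi[W]\big),\qquad B[W]:=(1+E_x)\Big(vE+\frac{v_x}{v}\Big)-E-v_x .
\end{equation}

\subsection{Smooth approximation of the rarefaction wave}

As in \cite{MN86}, let $w$ solve $w_t+ww_x=0$ with initial value $w_0(x)=-c+\frac c2(1-v_m^{-1})(1+\tanh x)$. Define $W^R=(v^R,u^R,E^R)$ by
\[
v^R:=-c/w,\qquad u^R:=u_-+c\ln v^R,\qquad E^R:=(1/v^R)_x .
\]
Direct differentiation shows that $v^R_t=u^R_x$, $u^R_t+P(v^R)_x=0$ and $\Pi[W^R]=E^R_{xx}$. All source terms below are measured by the single function
\[
\rho(t):=\frac{\delta_R}{1+\delta_Rt},\qquad\text{for which}\qquad \int_0^\infty\rho^{4/3}\,dt=3\delta_R^{1/3}.
\]

\begin{lemma}\label{lem:R}
For $t\ge0$ and $1\le k\le5$:
\begin{enumerate}
\item $0<v^R_x\le C\rho$ and $|\partial_x^k(v^R,u^R)|+|\partial_x^{k-1}E^R|\le Cv^R_x$;
\item $\|(v^R_x)^2\|_{L^1}+\|\partial_x^{k+1}(v^R,u^R)\|_{L^1}+\|\partial_x^kE^R\|_{L^1}\le C\rho$;
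\item $0<v_m-v^R(t,0)\le C\delta_Re^{-ct}$;
\item $(v^R,u^R)(t,x)-(v^r,u^r)(x/t)\to0$ uniformly in $x$ as $t\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $w=w_0(x_0)$ where $x=x_0+tw_0(x_0)$. Put $f=w_0'(x_0)\sim\delta_Re^{-2|x_0|}$ and $J=1+tf$. Then $\partial_x=J^{-1}\partial_{x_0}$, so $w_x=f/J\le C\rho$ and $w_{xx}=f'/J^3$. Each $x_0$-derivative of $f$ is $O(f)$, and each $x_0$-derivative of $J$ is $O(J)$. Hence $|\partial_x^{k+1}w|\le Cf/J^3\le Cw_x$, and
\[
\|\partial_x^{k+1}w\|_{L^1}\le C\int_\R\frac{f}{J^2}\,dx_0\le C\int_0^{\delta_R}\frac{dr}{(1+tr)^2}=C\rho .
\]
Also $\|w_x^2\|_{L^1}\le C\rho\delta_R$. The chain rule gives (1) and (2). At $x=0$ we have $x_0=-tw\ge ct/2$, which gives (3). Finally, $x/t=w+x_0/t$ implies $|w+c/v^r|\le\min\{|x_0|/t,\ Ce^{-2|x_0|}\}$, which gives (4).
\end{proof}

\subsection{Shock profile}

We repeat the center manifold construction of \cite{MP,DLZ}, because it yields the sharp bound \eqref{logistic} with constants uniform in $v_m$. The center manifold theorem \cite{Va} is used in the following form. \emph{For each finite $k\ge1$, an equilibrium of a smooth vector field on $\R^n$ has a neighborhood containing a locally invariant $C^k$ graph over the center subspace. The graph is tangent to that subspace at the equilibrium, and contains every orbit that stays in the neighborhood for all positive and negative times.}

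\begin{lemma}\label{lem:S}
For small $\delta$ there is exactly one shock profile $W^S=(v^S,u^S,E^S)(\xi)$ with $v^S(0)=(v_m+v_+)/2$. It satisfies $u^S=u_m-\sigma(v^S-v_m)$ and
\begin{gather}
v^S_\xi=\Big(\frac c\nu+O(\delta)\Big)(v^S-v_m)(v_+-v^S)>0,\label{logistic}\\
|\partial_\xi^k(v^S,u^S)|+|\partial_\xi^{k-1}E^S|\le Cv^S_\xi\qquad(1\le k\le5),\label{Sder}\\
\min\{v^S-v_m,\ v_+-v^S\}\le\delta_Se^{-\theta\delta_S|\xi|}.\label{Stail}
\end{gather}
\end{lemma}

\begin{proof}
Put $g=(v-v_m)(v_+-v)$ and note that $\sigma^2(v-v_m)+P(v)-P(v_m)=-\sigma^2g/v$. After one integration, the traveling wave equations for \eqref{sys} become $u=u_m-\sigma(v-v_m)$ and
\begin{equation}\label{ode}
\nu\sigma v'=\sigma^2g-q+\tfrac12vE^2,\qquad E'=q,\qquad q'=(1+q)(vE+v'/v).
\end{equation}
Adjoin $v_m'=v_+'=0$, and linearize at $v=v_m=v_+=1$, $E=q=0$:
\[
v'=-q/(\nu c),\qquad E'=q,\qquad q'=E-q/(\nu c).
\]
The $(E,q)$ block has determinant $-1$, so its eigenvalues are real and nonzero. The center subspace is thus $\{E=q=0\}$. We obtain a $C^5$ center manifold $(E,q)=(H_1,H_2)(v,v_m,v_+)$, on which the flow is a scalar equation $v'=f(v)$.

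Let $v\in[v_m,v_+]$. Tangency gives $\partial_vH=O(\delta)$. The equilibria $(v_m,0,0)$ and $(v_+,0,0)$ lie on the manifold, so $H$ vanishes at both ends of the interval, and therefore $|H|\le Cg$. The first equation of \eqref{ode} gives $|f|\le Cg$. The second gives $H_2=f\,\partial_vH_1=O(\delta)g$. Returning to the first, we find $f=(c/\nu+O(\delta))g$. This proves existence and \eqref{logistic}, and \eqref{Stail} follows by integration. Differentiating $v'=f(v)$ and $E=H_1$ gives \eqref{Sder}.

For any other profile, $v_m\le v\le v_+$ and the maximum principle in \eqref{NSP3} give $\phi_+\le\phi\le\phi_m$. Hence $q=E'=ve^\phi-1=O(\delta)$. By the mean value theorem $E=\phi'/v$ is $O(\delta)$ somewhere in each unit interval, and thus everywhere. So the orbit lies on the center manifold, and uniqueness follows.
\end{proof}

A different normalization of the profile only adds a constant to $X$ in Theorem~\ref{Main}.

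\subsection{Construction of the approximate composite wave}

Let $X$ be a $C^1$ function with $X(0)=0$. From now on $W^S$ is evaluated at $\xi=x-\sigma t-X(t)$, and
\[
\bW=(\bv,\bu,\bE):=W^R+W^S-(v_m,u_m,0).
\]
Then $1<\bv<1+\delta$ and $\int\bv_x\,dx=\delta$. By Lemmas~\ref{lem:R} and \ref{lem:S},
\begin{equation}\label{bar}
|\partial_x^k(\bv,\bu)|+|\partial_x^{k-1}\bE|\le C\bv_x\le C\delta\qquad(1\le k\le5).
\end{equation}
The wave satisfies
\begin{equation}\label{bareq}
\bv_t-\bu_x=-\dot Xv^S_x,\qquad \bu_t+P(\bv)_x=\Sigma[\bW]_x+\sigma\dot Xv^S_x+F,
\end{equation}
where $F:=\big(P(\bv)-P(v^R)-P(v^S)\big)_x-\big(\Sigma[\bW]-\Sigma[W^S]\big)_x$.

\begin{lemma}\label{lem:res}
If $|\dot X|\le\sigma/2$, then
\[
\|F\|_{L^1}+\|F\|_1+\|\Pi[\bW]\|_1+\|(v_m-v^R)(v^S-v_m)\|_{L^\infty}\le C\rho .
\]
\end{lemma}

\begin{proof}
Let $I:=v^S_x(v_m-v^R)+v^R_x(v^S-v_m)\ge0$. Split its integral at $x=0$, where $\xi\le-\sigma t/2$. Monotonicity, \eqref{Stail} and Lemma~\ref{lem:R}(3) give
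\[
\|I\|_{L^1}\le2\big[\delta_R(v^S-v_m)+\delta_S(v_m-v^R)\big]_{x=0}\le C\delta_R\delta_S\big(e^{-\theta\delta_S\sigma t/2}+e^{-ct}\big)\le\frac{C\delta_R}{1+t}\le C\rho .
\]
The product $(v_m-v^R)(v^S-v_m)$ vanishes at infinity and its derivative is bounded by $I$, so it is $O(\rho)$.

Each of $P(v)_x$, $\Sigma[W]_x$, $\Pi[W]$, and each of their first two derivatives, is a finite sum of monomials $M[W]=h(v)\,l_1\cdots l_n$ with $n\ge1$. Here $h$ is smooth and each $l_j$ is one of $\partial_x^kv$, $\partial_x^ku$, $\partial_x^{k-1}E$ with $1\le k\le5$. At $\bW$, each $l_j$ is the sum of a rarefaction part of size $O(v^R_x)$ and a shock part of size $O(v^S_x)$. Multiplying out,
\[
|M[\bW]-M[W^R]-M[W^S]|\le C\big(|\bv-v^R|v^R_x+|\bv-v^S|v^S_x+v^R_xv^S_x\big)\le CI,
\]
since $v^S_x\le C(v^S-v_m)$. Consequently
\[
F=-\Sigma[W^R]_x+O(I),\qquad \Pi[\bW]=E^R_{xx}+O(I),
\]
and the same holds for the first two derivatives. Every monomial in the remaining rarefaction terms is either $O((v^R_x)^2)$, or a bounded multiple of a derivative of $u^R$ or $E^R$ of order at least two. By Lemma~\ref{lem:R}(2), $F$ and $\Pi[\bW]$ are therefore $O(\rho)$ in $W^{2,1}(\R)\subset L^1\cap H^1$.
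\end{proof}

\section{A priori estimate and proof of Theorem~\ref{Main}}\label{sec:ap}

\subsection{Local existence}

The following statement is proved in Appendix~\ref{app:loc}.

\begin{proposition}\label{prop:loc}
There are $r_0,T_0>0$ such that the following hold.
\begin{enumerate}
\item A strong solution satisfies $\|E\|_3\le C\|v-1\|_\cA$ at each time when $\|v-1\|_\cA\le r_0$.
\item If $(v_0-\underline v,u_0-\underline u)\in H^2$ and $\|v_0-1\|_\cA+\|u_{0x}\|_1\le r_0$, then a strong solution exists on $[0,T_0]$. Any strong solution with the same data agrees with it near $t=0$.
\end{enumerate}
\end{proposition}

\subsection{Construction of the shift}

Write $(\tv,\tu,\tE):=W-\bW$, and denote the average across the shock layer by
\[
\av f:=\frac1{\delta_S}\int_\R f\,v^S_x\,dx,\qquad\text{so that}\quad\av1=1 .
\]
We choose the shift by
\begin{equation}\label{X}
\dot X=\av{\tu-c\tv},\qquad X(0)=0 .
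\end{equation}
For a strong solution on $[0,T]$, the right-hand side is continuous in $t$ and globally Lipschitz in $X$, because $v,u$ are bounded and $v^S_\xi\in W^{1,1}$. So \eqref{X} has a unique solution $X\in C^1([0,T])$, and
\begin{equation}\label{Xbd}
|\dot X|\le C\|(\tv,\tu)\|_{L^\infty}.
\end{equation}

\subsection{A priori estimate}

Define
\[
G:=\int_\R\big(\bv_x\tv^2+v^S_x\tu^2\big)dx+\delta_S\dot X^2,\qquad D:=G+\|\tv_x\|_1^2+\|\tu_x\|_2^2 .
\]

\begin{proposition}\label{prop:ap}
Let $\varepsilon>0$ be sufficiently small, in terms of $K$ and $\nu$. Suppose that a strong solution on $[0,T]$, with the shift \eqref{X}, satisfies
\begin{equation}\label{small}
\delta\le\varepsilon^2,\qquad \sup_{[0,T]}\|(\tv,\tu)\|_2\le\varepsilon .
\end{equation}
Then, for $0\le t\le T$,
\begin{equation}\label{apriori}
\|(\tv,\tu)(t)\|_2^2+\int_0^tD\,d\tau\le C\big(\|(\tv,\tu)(0)\|_2^2+\delta_R^{1/3}\big).
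\end{equation}
\end{proposition}

\subsection{Proof of Theorem~\ref{Main}}

For small $\delta_0$ and $\varepsilon_0$, the bound \eqref{apriori} improves \eqref{small}, so the local solution is global (Appendix~\ref{app:glob}). The integrability of $D$ then yields \eqref{asympt} and $\dot X\to0$ (Appendix~\ref{app:asy}).

\subsection{Main ideas for the proof of Proposition~\ref{prop:ap}}\label{sec:ideas}

Put
\[
\cR:=\varepsilon D+\rho^{4/3}.
\]
A term of size $O(\cR)$ in an energy identity is harmless: its first part is absorbed, and its second has a small time integral. The main observation is that $\tE$ is as small as a \emph{derivative} of $\tv$. Freezing the coefficients of the electric terms, the weight included, therefore costs only $O(\cR)$. We do this once, in the equation, before making any energy estimate. All that survives of the Poisson coupling is the stress $-L\tv$, whose work is, up to $O(\cR)$, the time derivative of $\frac12(L\tv,\tv)$.

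The divergence form in \eqref{sys} is the one used in \cite{KKS,Sh}. So is the idea of correcting the entropy by means of the mass equation: $-\frac12(L\tv,\tv)$ is the value of their electric correction for the problem linearized at a constant state. The weight, the shift and the Poincar\'e inequality come from \cite{KV,KVW}, and we apply the inequality to the velocity as in \cite{KVW2,HKL}. The cross term in Section~\ref{sec:high} goes back to Kanel' \cite{Ka}.

What is new is the preliminary reduction, Lemma~\ref{lem:ell}. It makes unnecessary the effective velocity, the weighted variable-coefficient electric functional, the modified dissipation, the time-differentiated Poisson estimates and the second entropy estimate of \cite{Sh}. It also makes the higher-order estimates linear. In addition, our weight varies by $O(\delta_S)$ instead of $O(\sqrt{\delta_S})$, so the leading shock terms form one quadratic form with numerical coefficients.

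\section{Elliptic estimate}\label{sec:ell}

In Sections~\ref{sec:ell}--\ref{sec:high} we assume \eqref{small}. By \eqref{bar}, \eqref{Xbd} and Proposition~\ref{prop:loc}(1),
\begin{equation}\label{coef}
\|v-1\|_\cA+\|\bv-1\|_\cA+\|\bv_x\|_2+\|u_x\|_1+\|E\|_3+\|\bE\|_3+|\sigma-c|+|\dot X|\le C\varepsilon .
\end{equation}
In particular Lemma~\ref{lem:res} applies. Let $D_v:=\|\tv_x\|_1^2+\int\bv_x\tv^2dx\le D$. From \eqref{Sder}, \eqref{bar} and $\bv_x\le C\varepsilon^2$ we get
\begin{gather}
\|b\,\tv\|_2\le C\|\bv_x\tv\|+C\delta\|\tv_x\|_1\le C\varepsilon D_v^{1/2}\qquad\text{for }b\in\{\bv_x,\bu_x,\bE,\bE_x\},\label{loc1}\\
\|v^S_x\tu\|+\|\dot Xv^S_x\|_2\le C\varepsilon D^{1/2}.\label{loc2}
\end{gather}
Since $\rho D^{1/2}\le\rho^{2/3}D+\rho^{4/3}$ and $\rho\le\varepsilon^2$, we also have
\begin{equation}\label{young}
(\varepsilon D^{1/2}+\rho)D^{1/2}\le2\cR .
\end{equation}

\begin{lemma}\label{lem:ell}
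We have $\|\tE\|_3\le C(D_v^{1/2}+\rho)$. Moreover, with $\tP:=P(v)-P(\bv)$,
\begin{equation}\label{pert}
\begin{aligned}
\tv_t-\tu_x&=\dot Xv^S_x,\\
\tu_t+\tP_x&=(\nu\tu_x-L\tv+N)_x-\sigma\dot Xv^S_x-F,
\end{aligned}
\end{equation}
where $\|N\|_2\le C(\varepsilon D^{1/2}+\rho)$.
\end{lemma}

\begin{proof}
Subtracting the identities \eqref{Eid} for $W$ and $\bW$ gives
\[
\tE+\Lambda\tv_x=-\Lambda\big(B[W]-B[\bW]-\Pi[\bW]\big),
\]
where
\begin{align*}
B[W]-B[\bW]={}&\big((1+E_x)v-1\big)\tE+\Big(\frac{1+E_x}{v}-1\Big)\tv_x+\Big(\bv\bE+\frac{\bv_x}{\bv}\Big)\tE_x\\
&+(1+E_x)\Big(\bE-\frac{\bv_x}{v\bv}\Big)\tv .
\end{align*}
The first three coefficients are $O(\varepsilon)$ in $\cA$ by \eqref{coef}, and the last term is covered by \eqref{loc1}. By \eqref{prod} and Lemma~\ref{lem:res},
\[
\|\tE+\Lambda\tv_x\|_3\le C\varepsilon\big(\|\tE\|_3+D_v^{1/2}\big)+C\rho .
\]
As $\|\Lambda\tv_x\|_3\le CD_v^{1/2}$, absorbing $C\varepsilon\|\tE\|_3$ gives the bound on $\tE$. It follows that
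\begin{equation}\label{Elin}
\|\tE+\Lambda\tv_x\|_3\le C(\varepsilon D^{1/2}+\rho).
\end{equation}
Now subtract \eqref{bareq} from \eqref{sys}. Since $\Lambda\tv_{xx}=-L\tv$, we obtain \eqref{pert} with
\[
N=\Big(\frac1v-1\Big)(\nu\tu_x-\tE_x)-\frac{\nu\bu_x-\bE_x}{v\bv}\,\tv+\frac{E+\bE}{2}\,\tE-(\tE+\Lambda\tv_x)_x .
\]
The first and third terms are estimated by \eqref{prod}, \eqref{coef} and the bound on $\tE$. The second is estimated by \eqref{loc1}, and the fourth by \eqref{Elin}.
\end{proof}

The rest of the proof of Proposition~\ref{prop:ap} makes no use of the Poisson equation. By \eqref{pert}, $\tv_t\in L^2(0,T;H^2)$ and $\tu_t\in L^2(0,T;H^1)$. Since $\tu\in L^2(0,T;H^3)$, the functionals below are absolutely continuous, and the identities for them hold for almost every $t$.

\section{Energy estimate}\label{sec:en}

Define the relative entropy of \eqref{Euler}, the weight and the energy by
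\[
\eta:=\frac{\tu^2}{2}+c^2\Big(\frac v\bv-1-\ln\frac v\bv\Big),\qquad a:=1+12(v^S-v_m),\qquad \cE_0:=\int_\R a\eta\,dx-\frac12(L\tv,\tv).
\]
By \eqref{coef},
\begin{equation}\label{taylor}
a=1+O(\varepsilon),\qquad \eta=\tfrac12(1+O(\varepsilon))(\tu^2+c^2\tv^2),\qquad \tP=-(1+O(\varepsilon))c^2\tv .
\end{equation}
Since $c^2-L=A\ge K$, it follows that $\cE_0\sim\|(\tv,\tu)\|^2$. This section proves the following estimate.

\begin{lemma}\label{lem:0}
Under \eqref{small}, $\ \dfrac{d\cE_0}{dt}+\dfrac\nu5\|\tu_x\|^2+c_0G\le C\cR$.
\end{lemma}

\subsection{The quadratic form in the shock layer}

Set $z:=\tu+c\tv$.

\begin{lemma}\label{lem:form}
With the shift \eqref{X},
\[
c\delta_S\big(\av{c^2\tv^2}-6\av{z^2}-\dot X^2\big)\le\frac{4\nu}{5}\|\tu_x\|^2-\frac{c\delta_S}{4}\big(\av{\tu^2}+\av{z^2}+\dot X^2\big).
\]
\end{lemma}

\begin{proof}
In the variable $y=(v^S-v_m)/\delta_S$, the average $\av\cdot$ is integration over $(0,1)$. Let $\Var\tu:=\av{\tu^2}-\av\tu^2$. The Cauchy--Schwarz inequality and Fubini's theorem give the Poincar\'e inequality of \cite{KV}:
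\begin{align*}
\Var\tu&=\iint_{y_1<y_2}|\tu(y_2)-\tu(y_1)|^2dy_1dy_2\\
&\le\iint_{y_1<y_2}(y_2-y_1)\int_{y_1}^{y_2}\tu_y^2\,dy\,dy_1dy_2=\frac12\int_0^1y(1-y)\tu_y^2\,dy .
\end{align*}
By \eqref{logistic}, $y_x=(c/\nu+O(\delta))\delta_S\,y(1-y)$. Also $\|\tu_x\|^2=\int_0^1y_x\tu_y^2\,dy$. Hence
\begin{equation}\label{poinc}
\tfrac32c\delta_S\Var\tu\le\big(\tfrac34+C\delta\big)\nu\|\tu_x\|^2\le\tfrac45\nu\|\tu_x\|^2 .
\end{equation}
Next, $c^2\tv^2=(z-\tu)^2\le\frac54\tu^2+5z^2$. By \eqref{X}, $2\av\tu=\dot X+\av z$, so $\av\tu^2\le\frac12(\dot X^2+\av{z^2})$. Therefore
\begin{align*}
\av{c^2\tv^2}&\le\tfrac32\big(\Var\tu+\av\tu^2\big)-\tfrac14\av{\tu^2}+5\av{z^2}\\
&\le\tfrac32\Var\tu-\tfrac14\av{\tu^2}+\tfrac{23}4\av{z^2}+\tfrac34\dot X^2 .
\end{align*}
Together with \eqref{poinc}, this is the claim.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:0}}

We have $\eta_t=\tu\tu_t-\tP v_t-c^2\tv\,\bv_t/\bv^2$ and $\tP+c^2\tv/\bv^2=c^2\tv^2/(v\bv^2)$. Let $Z:=\nu\tu_x-L\tv+N$. Then $v_t=u_x$, \eqref{bareq} and \eqref{pert} give
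\[
\eta_t+(\tP\tu)_x=-\bu_x\frac{c^2\tv^2}{v\bv^2}-\dot Xv^S_x\Big(\sigma\tu-\frac{c^2\tv}{\bv^2}\Big)+\tu(Z_x-F).
\]
Multiply by $a$ and integrate, using $a_x=12v^S_x$, $a_t=-(\sigma+\dot X)a_x$ and $\bu_x=u^R_x-\sigma v^S_x$:
\begin{align*}
\frac d{dt}\int_\R a\eta\,dx={}&\int_\R v^S_x\Big[\sigma a\frac{c^2\tv^2}{v\bv^2}+12\big(\tP\tu-(\sigma+\dot X)\eta\big)-a\dot X\Big(\sigma\tu-\frac{c^2\tv}{\bv^2}\Big)\Big]dx\\
&-\int_\R a\,u^R_x\frac{c^2\tv^2}{v\bv^2}\,dx-\big((a\tu)_x,Z\big)-(a\tu,F)\ =:\ J_1+J_2+J_3+J_4 .
\end{align*}

\noindent$\bullet$ \emph{The shock term $J_1$.} By \eqref{coef} and \eqref{taylor}, the square bracket equals
\[
c\big[c^2\tv^2-6z^2-\dot X(\tu-c\tv)\big]+O(\varepsilon)\big(\tv^2+\tu^2+\dot X^2\big).
\]
By \eqref{X}, $J_1$ is thus the left-hand side of Lemma~\ref{lem:form}, up to $O(\varepsilon G)$. Since $\tu^2+z^2\sim\tu^2+\tv^2$,
\[
J_1\le\frac{4\nu}5\|\tu_x\|^2-c_0\Big(\int_\R v^S_x(\tv^2+\tu^2)\,dx+\delta_S\dot X^2\Big)+C\cR .
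\]

\noindent$\bullet$ \emph{The rarefaction term $J_2$.} Since $u^R_x=cv^R_x/v^R$, we have $J_2\le-c_0\int v^R_x\tv^2dx$.

\smallskip
\noindent$\bullet$ \emph{The stress term $J_3$.} By \eqref{loc2} and \eqref{taylor}, $\|(a\tu)_x-\tu_x\|\le C\varepsilon D^{1/2}$. Using $\|L\tv\|\le\|\tv_x\|$, the bound on $N$ and \eqref{young}, we obtain
\[
J_3=-\nu\|\tu_x\|^2+(\tu_x,L\tv)+O(\cR).
\]
The first equation of \eqref{pert} and \eqref{loc2} give
\[
(\tu_x,L\tv)=(\tv_t,L\tv)-(\dot Xv^S_x,L\tv)=\frac12\frac d{dt}(L\tv,\tv)+O(\cR).
\]

\noindent$\bullet$ \emph{The source term $J_4$.} By Lemma~\ref{lem:res} and Young's inequality,
\[
|J_4|\le C\|\tu\|^{1/2}\|\tu_x\|^{1/2}\|F\|_{L^1}\le C\varepsilon^{1/2}D^{1/4}\rho\le C\cR .
\]
Adding the four estimates proves the lemma. \qed

\section{Proof of the a priori estimate}\label{sec:high}

\subsection{Higher-order estimates}

For the derivatives, the pressure may be linearized as well. We write \eqref{pert} as
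\begin{equation}\label{lin}
\tv_t=\tu_x+f_1,\qquad \tu_t=A\tv_x+\nu\tu_{xx}+f_2,
\end{equation}
where $f_1:=\dot Xv^S_x$ and
\[
f_2:=c^2\Big(\frac1{v^2}-1\Big)\tv_x-c^2\frac{v+\bv}{v^2\bv^2}\,\bv_x\tv+N_x-\sigma f_1-F .
\]
By \eqref{coef}--\eqref{loc2} and Lemmas~\ref{lem:res} and \ref{lem:ell},
\begin{equation}\label{f}
\|f_1\|_2+\|f_2\|_1\le C(\varepsilon D^{1/2}+\rho).
\end{equation}

\begin{lemma}\label{lem:high}
The functionals
\[
\cE_1:=\tfrac12\|\tu_x\|_1^2+\tfrac12(A\tv_x,\tv_x)_1,\qquad \cE_2:=\tfrac\nu2\|\tv_x\|_1^2-(\tu,\tv_x)_1
\]
satisfy
\[
\frac{d\cE_1}{dt}+\nu\|\tu_{xx}\|_1^2\le C\cR,\qquad \frac{d\cE_2}{dt}+K\|\tv_x\|_1^2\le\|\tu_x\|_1^2+C\cR .
\]
\end{lemma}

\begin{proof}
From \eqref{lin} and integration by parts,
\begin{align*}
\frac{d\cE_1}{dt}&=-\nu\|\tu_{xx}\|_1^2-(f_2,\tu_{xx})_1+(f_{1x},A\tv_x)_1,\\
\frac{d\cE_2}{dt}&=-(A\tv_x,\tv_x)_1+\|\tu_x\|_1^2+(\nu f_{1x}-f_2,\tv_x)_1+(f_1,\tu_x)_1 .
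\end{align*}
Here $A\ge K$, and the terms containing $f_1$ or $f_2$ are $O(\cR)$ by \eqref{f} and \eqref{young}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:ap}}

We have $\cE_0+\cE_1\sim\|(\tv,\tu)\|_2^2$ and $|\cE_2|\le C\|(\tv,\tu)\|_2^2$. Fix $\kappa\in(0,\nu/10]$, depending only on $K$ and $\nu$, so small that
\[
\cE:=\cE_0+\cE_1+\kappa\cE_2\sim\|(\tv,\tu)\|_2^2 .
\]
Lemmas~\ref{lem:0} and \ref{lem:high} give
\[
\frac{d\cE}{dt}+c_0G+\frac{\nu}{10}\|\tu_x\|_2^2+\kappa K\|\tv_x\|_1^2\le C\varepsilon D+C\rho^{4/3}.
\]
For small $\varepsilon$ this implies $\frac{d}{dt}\cE+c_1D\le C\rho^{4/3}$. Integration in time gives \eqref{apriori}. \qed

\appendix

\section{Proof of Proposition~\ref{prop:loc}}\label{app:loc}

(1) By \eqref{prod}, $B$ is a smooth map from a neighborhood of $(v,E)=(1,0)$ in $\cA\times H^3$ into $H^1$, and it vanishes to second order at that point. The implicit function theorem therefore solves $E+\Lambda(v_x+B)=0$ by a Lipschitz map $v\mapsto\mathsf E(v)\in H^3$, defined near $1$ in $\cA$, with $\mathsf E(1)=0$.

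With $E=\mathsf E(v)$, the function \eqref{phi} satisfies $\phi_x=vE$ and \eqref{NSP3}. If $v-\underline v\in H^2$, then \eqref{phi} and $\phi_x=vE$ show that $\phi-\underline\phi\in H^3$, with continuous dependence on $v$. No other solution lies in this class, because two solutions of \eqref{NSP3} satisfy
\[
\int_\R\Big(\frac{|(\phi_1-\phi_2)_x|^2}{v}+v(e^{\phi_1}-e^{\phi_2})(\phi_1-\phi_2)\Big)dx=0 .
\]
Thus every strong solution has $E=\mathsf E(v)$ while $v$ is near $1$ in $\cA$, which proves (1).

(2) Let $R$ be small, $r_0\le R$ and $T\le T_0:=R^2$. For $\omega$ in the closed ball of radius $R$ in $Y:=L^2(0,T;H^2)$, set
\[
v=v_0+\int_0^t\omega\,d\tau,\qquad E=\mathsf E(v),\qquad g[\omega]=\Big(\nu\Big(\frac1v-1\Big)\omega-P(v)-\frac{E_x}v+\frac{E^2}2\Big)_x .
\]
Then $\sup_t\|v-1\|_\cA\le CR$ and $\sup_t\|v_1-v_2\|_\cA\le CR\|\omega_1-\omega_2\|_Y$. By \eqref{prod},
\[
\|g[\omega]\|_{L^2(0,T;H^1)}\le CR^2,\qquad \|g[\omega_1]-g[\omega_2]\|_{L^2(0,T;H^1)}\le CR\|\omega_1-\omega_2\|_Y .
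\]
Let $u$ solve $u_t-\nu u_{xx}=g[\omega]$ with $u(0)=u_0$. The energy estimate for the heat equation gives $u-\underline u\in C([0,T];H^2)\cap L^2(0,T;H^3)$ and
\[
\|u_x\|_Y\le C\big(\|u_{0x}\|_1+\|g[\omega]\|_{L^2(0,T;H^1)}\big),
\]
and likewise for differences. Choose first $R$ and then $r_0$ small. Then $\omega\mapsto u_x$ is a contraction of the ball, and its fixed point gives a strong solution. For any strong solution with the same data, $u_x$ lies in the ball when $T$ is small enough, and is then a fixed point of the same map. This proves (2). \qed

\section{Global-in-time existence}\label{app:glob}

Fix $\varepsilon$ as in Proposition~\ref{prop:ap}, so small that \eqref{small} implies $\|v-1\|_\cA+\|u_x\|_1\le r_0$. By \eqref{data}, \eqref{Stail}, \eqref{bar} and the formula for $w_0$,
\[
\|(\tv,\tu)(0)\|_2\le C\big(\varepsilon_0+\delta_0^{1/2}\big).
\]
Choose $\delta_0\le\varepsilon^2$ and $\varepsilon_0$ so that this norm is at most $\varepsilon/2$ and the right-hand side of \eqref{apriori} is at most $\varepsilon^2/4$.

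A strong solution satisfying \eqref{small} coincides with every strong solution having the same data. Indeed, Proposition~\ref{prop:loc}(2) can be applied at the last time up to which they agree.

Let $T^*$ be the supremum of those $T$ for which a strong solution satisfying \eqref{small} exists on $[0,T]$. By Proposition~\ref{prop:loc} and continuity, $T^*>0$. By Proposition~\ref{prop:ap}, $\|(\tv,\tu)\|_2\le\varepsilon/2$ on $[0,T^*)$. Suppose that $T^*<\infty$. Restarting at a time within $T_0/2$ of $T^*$ extends the solution, and with it $X$, beyond $T^*$. By continuity \eqref{small} also persists beyond $T^*$, a contradiction. Hence $T^*=\infty$, and \eqref{apriori} holds for all $t\ge0$.

\section{Time-asymptotic behavior}\label{app:asy}

We have $0\le\cE_1\le CD$, and $\frac d{dt}\cE_1\le C\cR$ by Lemma~\ref{lem:high}. Integrate the latter from $s$ to $t$ and average over $s\in[t-1,t]$. Since $D$ and $\rho^{4/3}$ are integrable on $(0,\infty)$,
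\[
\cE_1(t)\le C\int_{t-1}^t\big(D+\rho^{4/3}\big)\,d\tau\to0 .
\]
So $\|(\tv_x,\tu_x)\|_1\to0$. As $\|(\tv,\tu)\|\le\varepsilon$, interpolation gives $\|(\tv,\tu)\|_{L^\infty}\to0$. Then \eqref{Xbd} gives $\dot X\to0$, and Lemma~\ref{lem:R}(4) gives the $v$ and $u$ components of \eqref{asympt}.

For the potential, \eqref{phi} yields
\[
\phi-\phi^r-\phi^S+\phi_m=\ln\frac{1+E_x}{1+E^S_x}-\ln\frac{v_mv}{v^rv^S}.
\]
We have $D_v\le\|\tv_x\|_1^2+\delta\|\tv\|_{L^\infty}^2\to0$. By Lemmas~\ref{lem:ell} and \ref{lem:R}(1), $E_x-E^S_x=\tE_x+E^R_x\to0$ uniformly. Moreover,
\[
v_mv-v^rv^S=v_m\tv+(v_m-v^R)(v^S-v_m)+(v^R-v^r)v^S\to0
\]
uniformly, by Lemmas~\ref{lem:res} and \ref{lem:R}(4). Both logarithms therefore tend to zero in $L^\infty$, and Theorem~\ref{Main} is proved. \qed

\end{document}
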